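\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[margin=1.2in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\R{\mathbb{R}}
\newcommand\C{\mathbb{C}}
\newcommand\D{\mathcal{D}}
\newcommand\Me{\mathcal{M}}
\newcommand\one{\mathbf{1}}
\newcommand\norm[1]{\lVert#1\rVert}
\newcommand\br[1]{\langle#1\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Surjectivity of Euler operators]{Surjectivity of Euler operators on Schwartz distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize, in every dimension and by an algebraic condition on the polynomial $P$, the Euler operators $P(x_1\partial_1,\dots,x_d\partial_d)$ that are surjective on $\D'(\R^d)$. This settles a problem of Vogt. As applications, we determine explicitly the non-surjective operators in the plane, which include the Euler analogue of the Schr\"odinger operator, and show that hypoelliptic polynomials always yield surjective operators.
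\end{abstract}

\maketitle

\section{Introduction}

Euler operators are the partial differential operators $P(\theta)$, where $P$ is a polynomial and $\theta_j=x_j\partial_j$. They are to the coordinate dilations what constant coefficient operators are to translations. However, they degenerate along the coordinate hyperplanes, and their solvability theory is quite different. This theory has been developed by Doma\'nski and Langenbruch for real analytic and smooth functions \cite{DL1,DL2}, and by Vogt for distributions \cite{V1,V2}.

In this article we determine which Euler operators are surjective on $\D'(\R^d)$. Vogt proved that every nonzero Euler operator is surjective on $\mathcal S'(\R^d)$ and on $\D'(\R)$, and he closed \cite{V1} with the problem of whether this remains true on $\D'(\R^d)$ for $d\geq2$. In \cite{V2} he obtained surjectivity on distributions of finite order. He also proposed the Euler analogues of the Laplace, heat, Schr\"odinger, and wave operators as counterexamples for $d\geq3$, and pointed out that his construction does not apply in the plane. We know of no later progress. Our main result, Theorem \ref{t:main}, gives a necessary and sufficient condition in every dimension: $P(\theta)$ is surjective exactly when no limit of the zero set of $P$, under imaginary translations and dilations of one variable, contains what we call an escaping sheet. For $d=2$ this becomes an explicit test, which shows that $\theta_1^2+i\theta_2$ is not surjective. The theorem confirms Vogt's Schr\"odinger and wave examples. It also shows, contrary to \cite{V2}, that the Laplace and heat examples are surjective in every dimension; Remark \ref{r:gap} locates the gap in the argument given there.

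Our starting point is the idea that Neyt and Vindas \cite{NV} used to find the structure of quasiasymptotics. One turns asymptotics under dilations into asymptotics under translations by an exponential substitution, separately on each side of the origin, and then accounts for the origin by regularization. The substitution itself is standard for Euler operators \cite{DL2,V1}. What we exploit is that it turns the order of a distribution along a coordinate hyperplane into an exponential rate of growth under translation. Solvability on $\D'(\R^d)$ then depends on how such rates propagate from one direction to another. Several other ideas are borrowed. The functional analytic arguments follow the pattern of H\"ormander's theory of convexity for singular supports, and our limits are an anisotropic version of his localizations at infinity \cite[Chapter X]{H2}. Phragm\'en--Lindel\"of conditions on algebraic varieties go back to \cite{H73,MTV}, and their study through limit varieties to \cite{BMT}. Lemma \ref{l:stable} is modelled on the localization of hyperbolic polynomials \cite{ABG}.

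The plan is as follows. Section \ref{s:prelim} collects the facts we need about the Mellin transform and defines escaping sheets. In Section \ref{s:obstruction} we use an escaping sheet to build zero solutions that rule out surjectivity. The converse is proved in Section \ref{s:surj}, where the main step is a Phragm\'en--Lindel\"of theorem on the zero set of $P$. Section \ref{s:appl} evaluates the condition in the plane and for the classical operators.

\section{Preliminaries}\label{s:prelim}

We fix $d\geq2$ and a polynomial $P\neq0$ on $\C^d$ with zero set $V$. The zero set of any other function $f$ is written $Z(f)$. We use the notation $z=(z',\tau)\in\C^{d-1}\times\C$, $\br z=1+|z|$, and $\one=(1,\dots,1)$. Inequalities between real vectors are meant componentwise, and
\[ T=\{z'\in\C^{d-1}:\re z'>0\}. \]
Let $I_k=[-e^k,e^k]^d$ and let $\D_k$ be the space of test functions supported in $I_k$. We put $\norm\varphi_{M,E}=\max_{|\alpha|\leq M}\sup_E|\partial^\alpha\varphi|$ and omit $E$ when it is the whole space.

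The transpose of $P(\theta)$ is $P^*=P(-\theta-\one)$. It commutes with reflections and dilations of the coordinates, so test functions can be estimated on one orthant at a time. On the positive orthant we substitute
\begin{equation}\label{e:exp}
\Phi(t)=e^{-t\cdot\one}\varphi(e^{-t_1},\dots,e^{-t_d}).
\end{equation}
Then $P^*\varphi$ corresponds to $P(\partial)\Phi$. The Mellin transform
\[ \Me\varphi(z)=\int_{x>0}\varphi(x)x^z\,dx=\int\Phi(t)e^{-z\cdot t}\,dt,\qquad \re z>-\one, \]
satisfies $\Me(P^*\varphi)=P\,\Me\varphi$.

Consider test functions $f$ of $n$ variables supported in a fixed cube, and set $\Pi_L(z)=\prod_{j=1}^n(z_j+1)\cdots(z_j+L)$. Integration by parts gives
\[ \Pi_L(z)\Me f(z)=(-1)^{nL}\Me(\partial^{L\one}f)(z+L\one). \]
Thus $\Me f$ is meromorphic, and $\Pi_L$ removes its poles in $\re z>-(L+1)\one$. Further integrations by parts show that for each $L$ there is $L'$ with
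\begin{equation}\label{e:direct}
|\Pi_L(z)\Me f(z)|\leq C\norm f_{L'}\br z^{-L},\qquad -L\one\leq\re z\leq L\one.
\end{equation}
Conversely, let $H_M=\{z:\re z=-(M+3/2)\one\}$. By Plancherel's theorem, the values of $\Pi_{M+1}\Me f$ on $H_M$ determine the $L^2$ norm of $\partial^{(M+1)\one}f$ on the orthant. Integrating from infinity, we find $M'$ with
\begin{equation}\label{e:inverse}
\norm f_{M,\{x\geq0\}}\leq C\sup_{z\in H_M}\br z^{M'}|\Me f(z)|.
\end{equation}
Each $|\Pi_L|$ is bounded away from zero within distance $1/4$ of $H_M$. We also recall Malgrange's inequality: for a polynomial $D\neq0$ there is $C$ such that
\begin{equation}\label{e:div}
|g(a)|\leq C\sup_{|z-a|\leq1/4}|D(z)g(z)|
\end{equation}
for all $a$ and all $g$ holomorphic near this ball. These three estimates imply that for all $k$ and $M$ there are $K$ and $C$ with
\begin{equation}\label{e:base}
\norm\varphi_M\leq C\norm{P^*\varphi}_K,\qquad\varphi\in\D_k.
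\end{equation}

Our condition on $P$ is the following.

\begin{definition}\label{d:sheet}
A \emph{limit} of $P$ in the direction $d$ is a nonzero polynomial
\begin{equation}\label{e:limit}
q(w',c)=\lim_{\nu\to\infty}\kappa_\nu P\big(i\eta_\nu+(w',R_\nu c)\big),
\end{equation}
where $\kappa_\nu\in\C$, $\eta_\nu\in\R^d$, and $R_\nu\to+\infty$. We say that $P$ has an \emph{escaping sheet} in the direction $d$ if some limit vanishes on a set
\[ \{(w',c):\ \ell\cdot w'+\rho(c)=0,\ \re c>c_0\}. \]
Here $\ell\in\R^{d-1}$ satisfies $\ell\geq0$ and $\ell\neq0$, and $\rho$ is an algebraic function, holomorphic for $\re c>c_0$, such that
\begin{equation}\label{e:rho}
\rho(c)\sim\beta c^\mu\ \text{ as }c\to\infty,\qquad \beta\neq0,\quad 0<\mu\leq1,\quad|\arg\beta|\leq(1-\mu)\frac\pi2.
\end{equation}
Limits and escaping sheets in the other directions are defined by permuting the variables.
\end{definition}

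The simplest example is the hyperplane $w_1+c=0$. Every sequence $(\eta_\nu,R_\nu)$ with $R_\nu\to\infty$ has a subsequence that produces a limit. The set of limits is closed among nonzero polynomials and is invariant under imaginary translations. Moreover, every limit can be obtained with
\begin{equation}\label{e:log}
\log(2+|\eta_\nu|)=o(R_\nu).
\end{equation}
Indeed, consider the infimum of $|\eta|$ over those $(\kappa,\eta,R)$ with $R\geq h$ that approximate $q$ within $1/h$. By the Tarski--Seidenberg theorem \cite{BCR} it is a semialgebraic function of $h$, so it grows at most polynomially.

A sheet is a connected complex manifold. Hence $P$ has an escaping sheet if and only if one of its irreducible factors has one. Since Euler operators commute, $P(\theta)$ is surjective if and only if all its factors are. We may therefore assume in Sections \ref{s:obstruction} and \ref{s:surj} that \emph{$P$ is irreducible}. We shall pass to subsequences without changing the notation.

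\section{The obstruction to surjectivity}\label{s:obstruction}

We show in this section that an escaping sheet prevents surjectivity. The proof uses the two lemmas of the next subsection.

\subsection{Some lemmas}

Set $B_N=[-1,1]^{d-1}\times[e^N,e^{N+2}]$.

\begin{lemma}\label{l:baire}
Suppose that $P(\theta)$ is surjective on $\D'(\R^d)$, and let $(M_N)_{N\geq1}$ be any sequence of positive integers. Then there are $N$, $K$, and $C$ such that
\begin{equation}\label{e:nec}
\sup_{B_N}|\partial_1^{M_N}\varphi|\leq C\big(\norm{P^*\varphi}_N+\norm{P^*\varphi}_{K,\R^d\setminus I_0}\big),\qquad\varphi\in\D_{N+2}.
\end{equation}
\end{lemma}

\begin{proof}
Each $g=(g_N)$ in the Fr\'echet space $X=\prod_NL^1(B_N)$ defines a distribution $f_g=\sum_N\partial_1^{M_N}g_N$. Let $X_{N,K}$ consist of those $g$ for which $|\langle f_g,\varphi\rangle|$ is bounded by the right side of \eqref{e:nec}, with $C=K$, for all $\varphi\in\D_{N+2}$. These sets are closed and absolutely convex.

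Let $P(\theta)u=f_g$, and let $u$ have order at most $N$ near $I_1$. Split $P^*\varphi$ by a cutoff that is supported in $I_1$ and equals $1$ near $I_0$. This shows that $g\in X_{N,K}$ for large $K$. By Baire's theorem, some $X_{N,K}$ is a neighborhood of zero. Testing with those $g$ that have only an $N$th component gives \eqref{e:nec}.
\end{proof}

Next we approximate an escaping sheet by holomorphic families of zeros of $P$. After permuting variables and rescaling $(\ell,\rho)$, we may assume that the direction is $d$ and that $\ell_1=1$. We write $w'=(w_1,w'')$ and $\ell=(1,\ell'')$; the variable $w''$ is absent if $d=2$.

\begin{lemma}\label{l:roots}
There is $c_1\geq c_0$ with the following property. For every compact convex set $\mathcal K\subset\C^{d-2}\times\{\re c>c_1\}$ there are $\eta_\nu$ and $R_\nu\to\infty$ satisfying \eqref{e:log}, and functions $\chi_\nu$ holomorphic near $\mathcal K$, such that
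\[ i\eta_\nu+(\chi_\nu(w'',c),w'',R_\nu c)\in V,\qquad\chi_\nu\to-\ell''\cdot w''-\rho(c)\ \text{ uniformly on }\mathcal K. \]
\end{lemma}

\begin{proof}
Let $q$ be a limit that vanishes on the sheet, obtained with \eqref{e:log}. It involves $w_1$, so $P$ involves $z_1$. The resultant of $P$ and $\partial_1P$ with respect to $z_1$ is then nonzero, and we may assume that it has a limit along $(\eta_\nu,R_\nu)$. Multiply this limit by the leading coefficient of $q$ in $w_1$ and by the discriminant in $w_1$ of the square-free part of $q$. We obtain a nonzero polynomial $H(w'',c)$. Let $H_0$ be its part of highest degree in $w''$. Choose $\xi\in\R^{d-2}$ with $H_0(\xi,\cdot)\not\equiv0$, and take $c_1$ larger than the real parts of the zeros of $H_0(\xi,\cdot)$.

For large $h$ we have $H(ih\xi+w'',c)\neq0$ on a convex neighborhood of $\mathcal K$. Add $h(-\ell''\cdot\xi,\xi,0)$ to $\eta_\nu$; this leaves the sheet unchanged. Near $\mathcal K$, the roots $w_1$ of the $\nu$th polynomial in \eqref{e:limit} are now simple and holomorphic for large $\nu$, and the sheet stays away from the other roots of $q$. By Hurwitz's theorem, one of these roots converges uniformly to the sheet.
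\end{proof}

\subsection{Non-surjectivity theorem}

In the variables \eqref{e:exp}, we construct solutions that start where $x_d$ is large and approach the hyperplane $x_1=0$ very fast as $x_d$ decreases.

\begin{theorem}\label{t:nec}
If $P$ has an escaping sheet, then $P(\theta)$ is not surjective on $\D'(\R^d)$.
\end{theorem}

\begin{proof}
For each $N$ we shall find $M_N$ such that \eqref{e:nec} fails for all large $K$ and all $C$. This suffices by Lemma \ref{l:baire}. Put $\bar\ell=\ell\cdot\one$. The index $j$ will run from $2$ to $d-1$.

\emph{The paths.} We have $\rho(c)=\beta c^\mu+O(|c|^{\mu'})$ with $0\leq\mu'<\mu$, and \eqref{e:rho} gives $\re(\beta c^\mu)\geq\mu|\beta||c|^{\mu-1}\re c$. Fix $1-\mu+\mu'<\gamma<b<1$. Then
\[ m(A)=\inf\{\re\rho(c):\re c\geq A+|\im c|^\gamma\}\to\infty\qquad\text{as }A\to\infty. \]
Fix $A_0>\max(c_1,1)$ with $m(A_0)\geq0$, and let
\[ \Gamma=\{A_0+|\xi|^\gamma+i\xi:-S\leq\xi\leq S\}. \]
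For $A\geq A_0$, let $\Gamma_A$ be the path with the same endpoints that consists of $\Gamma+(A-A_0)$ and two horizontal segments. Put
\begin{align*}
h(c)&=\re\big(sc-c^b-y_1\rho(c)\big),\\
E(A)&=(N+2)A+\sup_{\xi\geq0}\big((N+2)\xi^\gamma-\cos(b\pi/2)\xi^b\big).
\end{align*}
Let $0\leq y_1\leq Y+1$ and $s\leq N+2$. On the horizontal segments, $h$ is at most $(N+2)(A+S^\gamma)-\cos(b\pi/2)S^b$, which tends to $-\infty$ as $S\to\infty$. So if $S$ is large in terms of $A$ and $Y$, we have on all of $\Gamma_A$
\begin{equation}\label{e:h}
h\leq E(A)-m(A)y_1,\qquad\text{and}\qquad h\leq-A/2\ \text{ if }s\leq-1/2.
\end{equation}

For $\delta,\varepsilon>0$ put $r_j=y_j-\ell_jy_1-\delta$ and $h_j(w)=\re(r_jw+\varepsilon w^2)$. Then $h_j\leq0$ on $[-iS,iS]$. Let $\Sigma_\pm$ join $-iS$ to $iS$ by two horizontal segments and a segment of the line $\re w=\mp\delta/(4\varepsilon)$. If $S\geq\delta/(4\varepsilon)$, then
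\begin{equation}\label{e:hj}
h_j\leq-\delta^2/(16\varepsilon)\quad\text{on }\Sigma_\pm\quad\text{when }\pm r_j\geq\delta/2.
\end{equation}

\emph{The parameters.} Choose $A_1\geq A_0$ with $m(A_1)\geq(N+1)\bar\ell$, a real $c_*>A_0$ with $c_*-c_*^b\geq E(A_0)+2$, and $y_*\in(0,1]$ with $y_*|\rho(c_*)|\leq1$. Set
\[ C_1=E(A_1)+\bar\ell+2d,\qquad C_2=c_*^b+1+c_*/2, \]
and take $M_N\geq(C_1+C_2+1)/y_*$. None of these numbers depends on $K$.

Now let $K\geq N$ be so large that $\delta=1/(K+1)\leq y_*$. Choose successively $A_2\geq A_0$, $Y$, $B$, $A_3$, and $\varepsilon$ with
\begin{gather*}
m(A_2)\geq(K+1)\bar\ell+1,\qquad Y=E(A_2),\\
B=(K+1)\bar\ell(Y+1)+E(A_1)+2d,\qquad A_3=2B+4c_*,\qquad\delta^2/(16\varepsilon)=B.
\end{gather*}
Finally take $S$ so large that \eqref{e:h} holds for $A_0,\dots,A_3$ and that \eqref{e:hj} holds. Apply Lemma \ref{l:roots} to a set $\mathcal K$ that contains all the products of these paths, and write $R=R_\nu$. All terms $o(1)$ below refer to $\nu\to\infty$.

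\emph{The solutions.} With $y=t'/R$ and $s=t_d+N+1$, define
\[ \Psi(y,s)=\int_\Gamma\int_{[-iS,iS]^{d-2}}\exp\Big[R\Big(\chi_\nu y_1+\sum_j\big(w_j(y_j-\delta)+\varepsilon w_j^2\big)+cs-c^b\Big)\Big]dw''\,dc. \]
The function $e^{i\eta_\nu\cdot t}\Psi$ is a superposition of exponentials $e^{z\cdot t}$ with $z\in V$, so it is annihilated by $P(\partial)$. For bounded $y$ the integrand has modulus $\exp[R(h+\sum_jh_j+o(1))]$. By Cauchy's theorem, each path may be replaced by any of the paths above. By \eqref{e:log}, a fixed number of derivatives in $t$ costs only a factor $e^{o(R)}$.

Let $\omega(y,s)$ be a smooth cutoff supported in $G$ and equal to $1$ near $G_0$, where
\begin{align*}
G&=\{0\leq y_1\leq Y+1,\ |r_j|\leq\delta,\ -1\leq s\leq N+2\},\\
G_0&=\{\delta\leq y_1\leq Y,\ |r_j|\leq\delta/2,\ -1/2\leq s\leq N+1\}.
\end{align*}
Let $\varphi\in\D_{N+2}$ be the function supported in the positive orthant that corresponds to $\Phi=\omega e^{i\eta_\nu\cdot t}\Psi$ under \eqref{e:exp}.

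\emph{Upper bound.} On $G$ we have $y\geq0$ and $y\cdot\one\leq\bar\ell y_1+2d\delta$. Passing from derivatives in $t$ to derivatives in $x$ of order $n\leq K$ therefore costs at most a factor $C\exp[R((n+1)\bar\ell y_1+2d)]$. The path $\Gamma_{A_1}$ thus gives $\norm{P^*\varphi}_N\leq e^{R(C_1+o(1))}$.

The function $P^*\varphi$ vanishes on $G_0$, and the points of $G$ with $s\geq N+1$ correspond to points of $I_0$. At every other point of $G$, one of four cases occurs.
\begin{itemize}
\item If $y_1\leq\delta$, use $\Gamma_{A_1}$.
\item If $y_1\geq Y$, use $\Gamma_{A_2}$.
\item If $s\leq-1/2$, use $\Gamma_{A_3}$.
\item If $\pm r_j\geq\delta/2$ for some $j$, use $\Gamma_{A_1}$, and $\Sigma_\pm$ in the variable $w_j$.
\end{itemize}
Including the factor for $n=K$, the resulting exponents are at most $C_1$, $2d$, $0$, and $0$, respectively. So the right side of \eqref{e:nec} is at most $e^{R(C_1+o(1))}$.

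\emph{Lower bound.} Fix $y_1=y_*$, and integrate $\Psi e^{-Rc_*s}$ over $|r_j|\leq\delta/2$ and $-1/2\leq s\leq1$. This replaces $e^{R(c-c_*)s}$ and $e^{Rw_jr_j}$ in the integrand by
\[ \frac{e^{R(c-c_*)}-e^{-R(c-c_*)/2}}{R(c-c_*)}\qquad\text{and}\qquad\frac{e^{R\delta w_j/2}-e^{-R\delta w_j/2}}{Rw_j}. \]
In the variable $c$, keep the first term on $\Gamma$ and move the second to $\Gamma_{A_3}$, which produces a residue at $c_*$. By \eqref{e:h}, both integrals have exponent at most $-c_*^b-2$. The residue has exponent $-c_*^b-y_*\re\rho(c_*)\geq-c_*^b-1$. In the variable $w_j$, place the first term on $\Sigma_+$ and the second on $\Sigma_-$, which produces a residue at $0$. Both integrals have exponent at most $-B\leq-1$, and the residue has exponent $0$.

Of the $3^{d-1}$ terms so obtained, the one made only of residues is therefore exponentially larger than the others. Its modulus is at least $e^{-R(c_*^b+1+o(1))}$. Hence $|\Psi|\geq e^{-R(C_2+o(1))}$ at some point of the region of integration. This point lies in $G_0$ and corresponds to a point $x\in B_N$ with $x_1=e^{-Ry_*}$ and $|\varphi(x)|\geq e^{-N-2}|\Psi|$. Since $\varphi$ vanishes near $x_1=0$, Taylor's formula gives
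\[ \sup_{B_N}|\partial_1^{M_N}\varphi|\geq x_1^{-M_N}|\varphi(x)|\geq e^{R(C_1+1+o(1))}. \]
Thus \eqref{e:nec} fails as $\nu\to\infty$.
\end{proof}

\section{The characterization of surjectivity}\label{s:surj}

We now prove the converse of Theorem \ref{t:nec}, which yields our main result, Theorem \ref{t:main}. Besides the Tarski--Seidenberg theorem and the curve selection lemma \cite{BCR}, we use two classical facts. The first is Liouville's theorem: a bounded plurisubharmonic function on a Zariski open set of regular points of an irreducible affine variety is constant. The second is the Bertini--Noether theorem \cite[Section 9.4]{FJ}: if a polynomial whose coefficients are algebraic functions of $c$ is irreducible over the algebraic closure of $\C(c)$, then it is irreducible over $\C$ for all but finitely many values of $c$.

\subsection{Some lemmas}

Let $f_\nu\to f\neq0$ be polynomials of bounded degree on $\C^n$, $n\geq2$. Let $u_\nu\geq0$ be continuous plurisubharmonic functions on open sets that exhaust $\C^n$, and assume they are locally uniformly bounded. Their \emph{upper limit} on $Z(f)$ is
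\[ v(w)=\limsup_{\substack{\nu\to\infty,\ \tilde w\to w\\ \tilde w\in Z(f_\nu)}}u_\nu(\tilde w). \]

\begin{lemma}\label{l:upper}
Suppose that, in some linear coordinates, $U\subset\C^{n-1}$ is a ball and $\mathbb D$ is a disc such that $Z(f)$ meets $U\times\mathbb D$ but not $\overline U\times\partial\mathbb D$. Then
\[ \zeta\mapsto\max\{v(\zeta,\zeta_n):\zeta_n\in\mathbb D,\ f(\zeta,\zeta_n)=0\} \]
is plurisubharmonic on $U$. In particular, $v$ is plurisubharmonic at the regular points of $Z(f)$.
\end{lemma}

\begin{proof}
For large $\nu$, the set $Z(f_\nu)\cap(U\times\mathbb D)$ is a finite branched covering of $U$. The maximum $m_\nu$ of $u_\nu$ over its fibers is continuous and plurisubharmonic. The function in question is the decreasing limit, as $\nu_0\to\infty$, of the upper semicontinuous regularizations of $\sup_{\nu\geq\nu_0}m_\nu$.
\end{proof}

The next lemma is our source of escaping sheets. We call a set \emph{wide} if for every $\alpha<\pi/2$ it contains all sufficiently large $c$ with $|\arg c|\leq\alpha$. If an algebraic function is asymptotic to $\beta c^\mu$ with $\mu>0$, and its real part is bounded below on a wide set, then $\beta$ and $\mu$ satisfy \eqref{e:rho}.

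\begin{lemma}\label{l:stable}
Let $q$ be a limit of $P$ in the direction $d$. Let $f(w',c)$ be a polynomial in $w'$ whose coefficients are holomorphic algebraic functions on a half-plane $\re c>c_0$. Assume that the $f(\cdot,c)$ are irreducible factors of $q(\cdot,c)$ of the same degree, and that
\begin{enumerate}[(i)]
\item $f(\cdot,c)$ has no zeros in $T$ for $c$ in a wide set;
\item $f(x+\lambda(c)\one,c)=0$ for some $x\in\R^{d-1}$ and some algebraic function $\lambda$ with $\lambda(c)\to\infty$ as $c\to\infty$.
\end{enumerate}
Then $P$ has an escaping sheet in the direction $d$.
\end{lemma}

\begin{proof}
We may assume that the set in (i) is a simply connected domain $\Omega$. For $c\in\Omega$, the principal part of $f(\cdot,c)$ has no zeros in $T$ by Hurwitz's theorem, so it does not vanish at $\one$. The roots $\lambda_l(w',c)$ of $f(w'+\lambda\one,c)=0$ therefore satisfy
\[ \sum_l\lambda_l(w',c)=-\ell^0(c)\cdot w'-\sigma(c),\qquad\re\lambda_l(w',c)\leq-\min_j\re w_j, \]
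with $\ell^0$ and $\sigma$ holomorphic on $\Omega$. Taking $w'$ imaginary shows that $\ell^0$ is real, hence constant. Consequently,
\begin{equation}\label{e:trace}
\re\lambda_l(i\xi,c)\leq0,\qquad\sum_l\re\lambda_l(i\xi,c)=-\re\sigma(c),\qquad\xi\in\R^{d-1}.
\end{equation}
The function $\re\lambda(c)$ is bounded above on $\Omega$. By the observation preceding the lemma, it tends to $-\infty$ along the real axis. Taking $w'=x$, we see that $\re\sigma(c)\to+\infty$ along the real axis.

The discriminant of $f(w'+\lambda\one,c)$ in $\lambda$ is not identically zero. Choose $\xi\in\R^{d-1}$ at which its part of highest degree in $w'$ is a nonzero function of $c$. After shrinking $\Omega$, this function has no zeros there. For each simply connected $\Omega'\Subset\Omega$ there is then $\varepsilon>0$ such that, for large $h$, the $\lambda_l$ are holomorphic and $O(h)$ on $\{|w'-ih\xi|<\varepsilon h\}\times\Omega'$. By Cauchy's inequalities, their first derivatives in $w'$ are $O(1)$ and their second derivatives are $O(1/h)$ near $ih\xi$. By \eqref{e:trace}, their real parts at $w'=ih\xi$ are locally bounded in $c$. Hence there are real constants $b_{l,h}$ such that, along a sequence $h\to\infty$,
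\[ \lambda_l(ih\xi+w',c)-ib_{l,h}\to-\ell^l(c)\cdot w'-\rho_l(c) \]
locally uniformly on $\C^{d-1}\times\Omega$.

We have $\ell^l\cdot\one=1$, because $\lambda_l(w'+\zeta\one,c)=\lambda_l(w',c)-\zeta$. The limit has nonpositive real part for $w'\in T$. So $\ell^l$ is real, hence constant, and $\ell^l\geq0$ and $\re\rho_l\geq0$. Since $\sum_l\re\rho_l=\re\sigma$, some $\rho_l$ is unbounded along the real axis.

For this $l$, suitable multiples of $q(ih\xi+ib_{l,h}\one+w',c)$ converge to a limit $q^*$ of $P$, and $q^*$ vanishes where $\ell^l\cdot w'+\rho_l(c)=0$. In particular, $\rho_l$ is algebraic, so it extends holomorphically to a right half-plane. It is unbounded and has nonnegative real part on a wide set. Therefore it satisfies \eqref{e:rho}.
\end{proof}

\subsection{A Phragm\'en--Lindel\"of theorem}

Suppose that $P$ involves $\tau$, and let $D(z')$ be the resultant of $P$ and $\partial_\tau P$ with respect to $\tau$. It is a nonzero polynomial, divisible by the leading coefficient of $P$ in $\tau$. Where $D\neq0$, the roots $\tau$ of $P$ are simple and locally holomorphic. We write $B(a,K)$ for the open ball in $\C^{d-1}$ with center $a$ and radius $K$.

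\begin{theorem}\label{t:PL}
Suppose that $P$ has no escaping sheet in the direction $d$. For all $M,k>0$ there is $K$ with the following property. Let $|\re a|\leq M$ and $D(a)\neq0$, and let $u$ be a continuous plurisubharmonic function on $B(a,K)\times\C$ such that
\begin{enumerate}[(a)]
\item $0\leq u\leq k(\re\tau-K)^+$;
\item $u=0$ at the points of $V$ with $z'\in T$;
\item $u$ is bounded on $V$.
\end{enumerate}
Then $u(a,\tau)\leq(\re\tau)^+$ whenever $P(a,\tau)=0$.
\end{theorem}

\begin{proof}
Suppose that $(a_\nu,u_\nu)$ is a counterexample with $K=\nu$ for every $\nu$. We shall produce the situation of Lemma \ref{l:stable}.

\emph{Step 1: choice of a scale.} For $m>0$ put
\[ U_{\nu,m}(\lambda)=\max\big\{\big(u_\nu(a_\nu+\lambda\one,\tau)-m(\re\tau)^+\big)^+:P(a_\nu+\lambda\one,\tau)=0\big\}. \]
This function is subharmonic off the finitely many zeros of $D(a_\nu+\lambda\one)$, and it is bounded by (c). So it obeys the maximum principle in discs. By assumption, $U_{\nu,1}(0)>0$.

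We may assume that these zeros converge in the Riemann sphere. Fix $L>1$ such that their finite limits lie in $|\lambda|<L-1$. Let $\mathcal R$ be the universal covering of $\{|\lambda|>L-1\}$. On any relatively compact part of $\mathcal R$, the roots are holomorphic functions $\tau_{\nu,l}(\lambda)$ for large $\nu$. Let $J\subset\mathcal R$ be a closed rectangle in the coordinate $\log\lambda$ whose interior contains $J_0=\{Le^{i\vartheta}:0\leq\vartheta\leq2\pi\}$. Set
\[ \sigma_{\nu,l}=\im\tau_{\nu,l}(L),\qquad R_{\nu,l}=\nu+\max_J|\tau_{\nu,l}-i\sigma_{\nu,l}|,\qquad c_{\nu,l}=\frac{\tau_{\nu,l}-i\sigma_{\nu,l}}{R_{\nu,l}}. \]
We may assume that $c_{\nu,l}$ converges to a function $c_l$ in the interior of $J$, and that
\[ \varepsilon_{\nu,l}=R_{\nu,l}^{-1}\max_{\lambda\in J}u_\nu(a_\nu+\lambda\one,\tau_{\nu,l}(\lambda)) \]
converges. Call $l$ \emph{negligible} if $\varepsilon_{\nu,l}\to0$.

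We claim that, for each $m>0$ and large $\nu$, a negligible root contributes zero to $U_{\nu,m}$ on $J_0$. Otherwise, there are points $\lambda_\nu\to\lambda_*\in J_0$ at which $u_\nu>m\re\tau_{\nu,l}>0$. Then $c_*=c_l(\lambda_*)$ is imaginary. The function $c_l$ is not constant. For a constant would be real, hence zero; this would give $|\re\tau_{\nu,l}|<\nu$ on $J$, and $u_\nu$ would vanish on this root by (a). So there are a disc $\mathbb D\subset J$ centered at $\lambda_*$ and $r>0$ such that $|c_l-c_*|>r$ on $\partial\mathbb D$. Let $\omega$ be the harmonic measure of the circular arc in the half-disc $H=\{|c-c_*|<r,\ \re c>0\}$. The maximum principle on $\mathbb D\cap c_{\nu,l}^{-1}(H)$ gives, at $\lambda_\nu$,
\[ u_\nu\leq\varepsilon_{\nu,l}R_{\nu,l}\,\omega(c_{\nu,l})\leq C\varepsilon_{\nu,l}\re\tau_{\nu,l}. \]
This contradiction proves the claim.

Since $U_{\nu,1}(0)>0$, not every index is negligible. We may assume that one non-negligible index $l$ has the largest $R_{\nu,l}$ among such indices for all $\nu$. Write $R_\nu$ and $\sigma_\nu$ for its parameters. By (a), the claim, and the maximum principle, for every $m>0$ and large $\nu$ we have
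\begin{equation}\label{e:disc}
U_{\nu,m}(\lambda)\leq kR_\nu,\qquad|\lambda|\leq L,\quad D(a_\nu+\lambda\one)\neq0.
\end{equation}

\emph{Step 2: an unbounded branch.} Suitable multiples of $P(a_\nu+\lambda\one,i\sigma_\nu+R_\nu c)$ converge to a polynomial $p(\lambda,c)\neq0$. Let $p_0(\lambda)$ be its leading coefficient in $c$. Consider a sequence of roots $c_\nu(\lambda)$ of these polynomials that are holomorphic on a domain and bounded at a point where $p_0\neq0$. Such a sequence is locally uniformly bounded. Indeed, over a compact connected set avoiding $Z(p_0)$ it cannot cross a large circle $|c|=\mathrm{const}$, and the maximum principle takes care of $Z(p_0)$.

This has two consequences. First, we may assume that $c_{\nu,l}$ converges on all of $\mathcal R$. The graph of the limit lies in an irreducible curve $X\subset Z(p)$. Second, no root $c$ of $p(\lambda,c)=0$ has a pole in $L\leq|\lambda|<\infty$.

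Let $v^\flat$ be the upper limit on $Z(p)$ of $R_\nu^{-1}u_\nu(a_\nu+\lambda\one,i\sigma_\nu+R_\nu c)$. Off a finite subset of $X$, it is subharmonic by Lemma \ref{l:upper}. It does not vanish identically there, since otherwise the maximum principle on $\mathcal R$ would make $l$ negligible. It does vanish where $\re\lambda>M$, by (b). So it is nonconstant, and must be unbounded near some point of the compact Riemann surface of $X$.

At that point $c=\infty$, because $v^\flat\leq k(\re c)^+$. Letting $m\to0$ in \eqref{e:disc} gives $v^\flat\leq k$ over $|\lambda|<L$, apart from finitely many values of $\lambda$. We have also excluded $L\leq|\lambda|<\infty$. Thus $\lambda=\infty$ as well. We obtain an algebraic function $\lambda(c)$, holomorphic on a half-plane $G=\{\re c>c_0\}$, such that $\lambda(c)\to\infty$ as $c\to\infty$ and $v^\flat(\lambda(c),c)$ is unbounded on $G$. This remains true when $c_0$ is increased.

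\emph{Step 3: a factor without zeros in $T$.} We may assume that $\re a_\nu\to x$. Let $q$ be a limit of $P$ along $\eta_\nu=(\im a_\nu,\sigma_\nu)$ and $R_\nu$. Let $v$ be the upper limit on $Z(q)$ of $R_\nu^{-1}u_\nu(i\eta_\nu+(w',R_\nu c))$. Then $0\leq v\leq k(\re c)^+$, and $v=0$ where $w'\in T$. Moreover,
\[ v(x+\lambda(c)\one,c)\geq v^\flat(\lambda(c),c). \]

Let $f_1,\dots,f_n$ be the distinct irreducible factors of $q$, as a polynomial in $w'$ over the algebraic closure of $\C(c)$. After increasing $c_0$, their coefficients are holomorphic on $G$. By the Bertini--Noether theorem, we may also assume that the $f_i(\cdot,c)$ have constant degrees and are the distinct irreducible factors of $q(\cdot,c)\neq0$ for every $c\in G$. Finally, we may assume that each $f_i(x+\lambda(c)\one,c)$ vanishes on $G$ either identically or nowhere.

Fix $c\in G$, and apply Lemma \ref{l:upper} with $c$ among the coordinates $\zeta$. It shows that $v(\cdot,c)$ is plurisubharmonic at the regular points of $Z(q(\cdot,c))$. By Liouville's theorem, $v(\cdot,c)$ equals a constant $v_i(c)$ at those regular points that lie on $Z(f_i(\cdot,c))$. (For $d=2$ this set is a single point.) Near such a point, $Z(q)$ is a holomorphic graph over $c$ and $d-2$ further coordinates, so $v_i$ is subharmonic on $G$. At an arbitrary point of $Z(q)$ over $G$, Lemma \ref{l:upper} and the sub-mean value inequality give
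\[ v(w',c)\leq\max\{v_i(c):f_i(w',c)=0\}. \]
Hence there is an $i$ such that $f_i(x+\lambda(c)\one,c)\equiv0$ and $v_i$ is unbounded.

The set $A=\{c\in G:f_i(\cdot,c)\text{ has a zero in }T\}$ is semialgebraic, and $v_i=0$ on $A$. Suppose that $G\setminus A$ is not wide. By curve selection, $A$ then contains a curve that tends to infinity in a sector $|\arg c|\leq\alpha<\pi/2$. Joined to $\partial G$, this curve cuts $G$ into two domains. Up to a bounded set, each of them lies in an angle of opening less than $\pi$, and $v_i$ is bounded on its boundary. Since $v_i\leq k|c|$, the classical Phragm\'en--Lindel\"of theorem shows that $v_i$ is bounded, which is false.

So $G\setminus A$ is wide, and Lemma \ref{l:stable} applied to $f_i$ yields an escaping sheet. This contradicts the hypothesis.
\end{proof}

\subsection{Surjectivity theorem}

We first turn Theorem \ref{t:PL} into an estimate for test functions. Its essential feature is that no derivatives are needed where $x_d$ is small.

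\begin{lemma}\label{l:estimate}
Suppose that $P$ has no escaping sheet in the direction $d$. For all positive integers $k,M$ and all $\varepsilon>0$ there are $K$ and $C$ such that
\[ \norm\varphi_{M,\{|x_d|\geq e\}}\leq\varepsilon\norm{P^*\varphi}_0+C\norm{P^*\varphi}_{K,\{|x_d|\geq1/e\}},\qquad\varphi\in\D_k. \]
\end{lemma}

\begin{proof}
It suffices to estimate $\varphi$ on the positive orthant. Put $\psi=P^*\varphi$ and $f=\chi(x_d)\psi$, where $\chi$ is a fixed smooth function that equals $0$ for $x_d\leq1/e$ and $1$ for $x_d\geq1$. Let $U(z',s)$ and $F(z',s)$ be the Mellin transforms in $x'$ of $e^{-s}\varphi(x',e^{-s})$ and $e^{-s}f(x',e^{-s})$. Both vanish for $s\leq-k$, the function $F$ vanishes for $s\geq1$, and
\[ \Me f(z)=\int F(z',s)e^{-\tau s}\,ds,\qquad P(z',\partial_s)U=F\quad\text{for }s\leq0. \]
By \eqref{e:inverse} in $d-1$ variables, we must bound $\br{z'}^{M'}|\partial_s^pU(z',s)|$ for $z'\in H_M$, $s\leq-1$, and $p\leq M$. If $P$ does not involve $\tau$, then \eqref{e:direct} and \eqref{e:div} give the bound at once. So assume that it does.

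Let $a$ lie within distance $1/4$ of $H_M$, with $D(a)\neq0$. Solving the ordinary differential equation, we get for $s\leq0$
\[ U(a,s)=\sum_{P(a,\tau)=0}\frac{U_\tau(s)}{\partial_\tau P(a,\tau)}, \]
where
\[ U_\tau(s)=\int_0^\infty e^{\tau\sigma}F(a,s-\sigma)\,d\sigma=e^{\tau s}\Me f(a,\tau)-\int_0^\infty e^{-\tau\sigma}F(a,s+\sigma)\,d\sigma. \]
We use the first expression when $\re\tau\leq0$ and the second when $\re\tau>0$. By \eqref{e:direct}, the integrals that appear and their derivatives of order at most $M$ are bounded by $C\norm f_K$ times any prescribed negative power of $\br a$, provided $K$ is large.

The resultant $D$ lies in the ideal generated by $P$ and $\partial_\tau P$, and $|D(a)\tau|$ is bounded by a polynomial in $\br a$ on $V$. Hence there are $r$ and $r'$ with
\[ |D(a)|^r\br\tau^M\leq C\br a^{r'}|\partial_\tau P(a,\tau)|,\qquad(a,\tau)\in V. \]
Apply \eqref{e:div} with the polynomial $D^r$, and put $n=M'+r'$. It remains to prove that for every $\varepsilon'>0$ there are $K$ and $C$ with
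\begin{equation}\label{e:key}
|\Me f(a,\tau)|\leq\big(\varepsilon'\norm\psi_0+C\norm f_K\big)\br a^{-n}e^{\re\tau},\qquad(a,\tau)\in V,\quad\re\tau>0.
\end{equation}

We have $|\re a|\leq M_0=d(M+2)$. Let $K_0$ be the constant of Theorem \ref{t:PL} for the pair $(M_0,2k)$. Fix an integer $L\geq M_0+K_0$ with $L\geq n+k(K_0+2n)$. The function
\[ g(z)=\Pi_L(z')\Me f(z)/\Pi_L(a) \]
is holomorphic on $B(a,K_0)\times\C$. By \eqref{e:direct},
\[ |g(z)|\leq C_0\norm f_{L'}\br a^{-L}e^{k\re\tau},\qquad\re\tau\geq0. \]
At the points of $V$ with $\re\tau\geq0$ we have $\Pi_L(z')\Me\psi=P\,\Pi_L(z')\Me\varphi=0$. There we may replace $f$ by $f-\psi$ in the definition of $g$, and $f-\psi$ is supported in $x_d\leq1$. So $g$ is bounded on that part of $V$. If in addition $z'\in T$, then $|g|\leq C_0\norm\psi_0$, because $|\Pi_L(z')|\leq C|\Pi_L(a)|$ on $B(a,K_0)$. The constant $C_0$ does not depend on $a$ or $\varphi$.

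We may assume that $\psi\neq0$. For $A\geq e$ put $\Lambda=A\br a$ and $\mathcal N=C_0(\norm\psi_0+A^L\norm f_{L'})$. Define
\[ u=\big(2\log(\Lambda^n|g|/\mathcal N)-\re\tau\big)^+\quad\text{for }\re\tau>0, \]
and $u=0$ elsewhere. The first bound on $g$ gives
\[ u\leq2k\big(\re\tau-(K_0+2n)\log\Lambda\big)^+. \]
Thus $u$ is continuous and plurisubharmonic, and it satisfies (a) with $2k$ and $K_0$. At points of $V$ with $z'\in T$ we also have $u\leq(2n\log\Lambda-\re\tau)^+$, and the two bounds together give (b). Condition (c) holds because $g$ is bounded on $V\cap\{\re\tau\geq0\}$. Theorem \ref{t:PL} now yields
\[ |\Me f(a,\tau)|=|g(a,\tau)|\leq\mathcal N\Lambda^{-n}e^{\re\tau}. \]
This is \eqref{e:key} once $C_0A^{-n}\leq\varepsilon'$.
\end{proof}

We can now prove the characterization.

\begin{theorem}\label{t:main}
Let $d\geq2$ and let $P$ be any nonzero polynomial on $\C^d$. The Euler operator $P(\theta)$ is surjective on $\D'(\R^d)$ if and only if $P$ has no escaping sheet in any of the directions $1,\dots,d$.
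\end{theorem}

\begin{proof}
\emph{Necessity.} This is Theorem \ref{t:nec}.

\emph{Sufficiency.} We may assume that $P$ is irreducible. Apply Lemma \ref{l:estimate} in each direction, after dilating the corresponding coordinate. For all $n\geq2$, $M$, and $\varepsilon>0$, we get $K$ and $C$ with
\begin{equation}\label{e:shell}
\norm\varphi_{M,\R^d\setminus I_n}\leq\varepsilon\norm{P^*\varphi}_0+C\norm{P^*\varphi}_{K,\R^d\setminus I_{n-2}},\qquad\varphi\in\D_{n+2}.
\end{equation}

Let $f\in\D'(\R^d)$. We construct continuous seminorms $p_n$, $n\geq2$, such that $|\langle f,\varphi\rangle|\leq p_n(P^*\varphi)$ for $\varphi\in\D_{n+1}$. By \eqref{e:base}, we can take $p_2=C\norm\cdot_K$. Given $p_n$, choose $\chi\in\D_{n+1}$ equal to $1$ near $I_n$. There are $M$ and $C$ such that, for $\varphi\in\D_{n+2}$,
\[ |\langle f,\varphi\rangle|\leq p_n(P^*(\chi\varphi))+|\langle f,(1-\chi)\varphi\rangle|\leq p_n(P^*\varphi)+C\norm\varphi_{M,\R^d\setminus I_n}. \]
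By \eqref{e:shell}, we can therefore take
\[ p_{n+1}=p_n+2^{-n}\norm\cdot_0+C_n\norm\cdot_{K_n,\R^d\setminus I_{n-2}}. \]
On each $\D_k$, only finitely many of the last terms are nonzero. So $p=\sup_np_n$ is a continuous seminorm on $\D(\R^d)$, and $|\langle f,\varphi\rangle|\leq p(P^*\varphi)$ for all $\varphi$. The Hahn--Banach theorem provides $u\in\D'(\R^d)$ with $\langle u,P^*\varphi\rangle=\langle f,\varphi\rangle$, that is, $P(\theta)u=f$.
\end{proof}

\section{The plane and the classical operators}\label{s:appl}

To apply Theorem \ref{t:main}, we begin with an observation. A nonzero product $q_1(w')q_2(c)$ cannot vanish on an escaping sheet, since both projections of the sheet have interior points. If $\eta'_\nu$ has a bounded subsequence in \eqref{e:limit}, then $q$ is such a product. To see this, divide by $\max(|\eta_{\nu,d}|,R_\nu)^n$, where $n$ is the degree of $P$ in $\tau$. So only limits with $|\eta_\nu'|\to\infty$ matter.

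\begin{corollary}\label{c:hypo}
If $P(\partial)$ is hypoelliptic or of order one, then $P(\theta)$ is surjective on $\D'(\R^d)$. In particular, $\theta_1^2+\dots+\theta_d^2$ and $\theta_1^2+\dots+\theta_{d-1}^2\pm\theta_d$ are surjective for every $d$.
\end{corollary}

\begin{proof}
If $P$ has degree one, then each limit is independent of $w'$ or of $c$. If $P(\partial)$ is hypoelliptic, then $|\re z|\to\infty$ as $z\to\infty$ in $V$ \cite[Section 11.1]{H2}. Let $|\eta_\nu'|\to\infty$, and fix an imaginary $c$. For large $\nu$, the polynomials in \eqref{e:limit} have no zeros $w'$ in any given ball. By Hurwitz's theorem, $q(\cdot,c)$ is constant. This holds for all imaginary $c$, so $q$ is independent of $w'$. The other directions are treated in the same way.
\end{proof}

In two variables, the condition can be read off directly from the zeros of $P$.

\begin{theorem}\label{t:plane}
Let $P\neq0$ be a polynomial in two variables. Then $P(\theta)$ fails to be surjective on $\D'(\R^2)$ if and only if, possibly after interchanging the variables, $P$ has zeros $(iy_\nu,\tau_\nu)$ with $y_\nu\in\R$ such that
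\begin{equation}\label{e:plane}
|y_\nu|\to\infty,\qquad\Big|\frac{\tau_\nu}{y_\nu}\Big|\to\infty,\qquad\re\tau_\nu=O\Big(\Big|\frac{\tau_\nu}{y_\nu}\Big|\Big),\qquad y_\nu\im\tau_\nu<0.
\end{equation}
\end{theorem}

\begin{proof}
Near $z_1=\pm i\infty$ we have $P(z_1,\tau)=p(z_1)\prod_l(\tau-h_l(z_1))$, where $p$ is a polynomial and the $h_l$ are Puiseux series. Each of these series $h$ satisfies
\[ h(iy+w)=h(iy)+h'(iy)\big(w+O(1/|y|)\big) \]
for bounded $w$. If $h$ has leading exponent $r\neq0$, then $h'(z)\sim rh(z)/z$.

Assume \eqref{e:plane}. We may suppose that $\tau_\nu=h(iy_\nu)$ for a single branch $h$, and then $r>1$. With $R_\nu=r|\tau_\nu/y_\nu|$, we have $h'(iy_\nu)\sim-R_\nu$, and we may suppose that $\re\tau_\nu/R_\nu\to c_*$. A limit along $\eta_\nu=(y_\nu,\im\tau_\nu)$ and $R_\nu$ then vanishes on the escaping sheet $w+c-c_*=0$.

Conversely, let a limit along $\eta_\nu=(y_\nu,\sigma_\nu)$ and $R_\nu$ vanish on an escaping sheet $w+\rho(c)=0$. Then $|y_\nu|\to\infty$, so $p(iy_\nu+w)/p(iy_\nu)\to1$. Suitable multiples of each factor $i\sigma_\nu+R_\nu c-h_l(iy_\nu+w)$ converge to a nonzero affine function of $(w,c)$. One of these functions vanishes on the sheet. Hence $\rho$ is affine, with $\mu=1$ and $\beta>0$. For the corresponding branch $h$, we get $h'(iy_\nu)/R_\nu\to-1/\beta$ and $\re h(iy_\nu)=O(R_\nu)$. Thus $r>1$, and $\tau_\nu=h(iy_\nu)$ satisfies \eqref{e:plane} for large $\nu$.
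\end{proof}

For example, $\theta_2+\theta_1^3$ is surjective on $\D'(\R^2)$, while $\theta_2-\theta_1^3$ is not. For operators of order two we obtain the following.

\begin{corollary}\label{c:second}
\leavevmode
\begin{enumerate}[(i)]
\item Up to a constant factor and an interchange of the variables, the nonzero Euler operators of order at most two that are not surjective on $\D'(\R^2)$ are exactly
\[ \theta_1^2+i\alpha\theta_2+\beta\theta_1+\gamma,\qquad\alpha\in\R\setminus\{0\},\quad\beta,\gamma\in\C. \]
\item The operator $\theta_1^2+\dots+\theta_{d-1}^2+i\theta_d$ is not surjective on $\D'(\R^d)$ for any $d\geq2$.
\item The operator $\theta_1^2-\theta_2^2-\dots-\theta_d^2$ is surjective on $\D'(\R^d)$ for $d=2$, but not for $d\geq3$.
\end{enumerate}
\end{corollary}

\begin{proof}
(i) The first two conditions in \eqref{e:plane} force the zero set to be $\tau=\kappa z_1^2+O(z_1)$ with $\kappa\neq0$. The third says that $\kappa$ is imaginary. The fourth then holds for a suitable sign of $y_\nu$.

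(ii) The choice $\eta_\nu=(\nu,0,\dots,0,-\nu^2)$, $R_\nu=2\nu$ gives the limit $w_1+c$.

(iii) The case $d=2$ follows from (i). For $d\geq3$, the choice $R_\nu=\nu$ and
\[ \eta_\nu=\big((\nu^6+\nu^4)^{1/2},-\nu^3,0,\dots,0,-\nu^2\big) \]
gives the limit $w_1+w_2+c$.
\end{proof}

\begin{remark}\label{r:gap}
Corollary \ref{c:hypo} contradicts the Laplace and heat examples in \cite[Section 2]{V2}. The argument there concerns $P(\theta)=Q(\theta')+\theta_d^p$ and a solution $S$ of $P(\theta)S=\sum_nf_n\otimes\delta^{(n)}$. With a cutoff $\chi$ equal to $1$ near $0$, it defines $S_n(\gamma)=\langle S,\gamma(x')\chi(x_d)x_d^n/n!\rangle$ and deduces that
\begin{equation}\label{e:false}
\big(Q(\theta')+(-n-1)^p\big)S_n=(-1)^nf_n.
\end{equation}
The deduction treats an infinite series $\sum_nT_n\otimes\delta^{(n)}$, which is defined only on functions that are polynomials in $x_d$, as a distribution supported in $x_d=0$. This is not legitimate. On polynomials, every compactly supported distribution of one variable is given by such a series of its moments, whatever its support.

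In fact, \eqref{e:false} is false in general. If $Q(0)=0$, $\chi\geq0$, and all $f_n$ vanish, then $S=1$ is a solution, and \eqref{e:false} for $n=0$ would give $\int\chi=0$. The Schr\"odinger and wave examples of \cite{V2} rest on the same argument, and Corollary \ref{c:second} supplies proofs for them. The positive results of \cite{V1,V2} are not affected.
\end{remark}

\begin{thebibliography}{99}

\bibitem{ABG}
{\sc M.~F.~Atiyah, R.~Bott, and L.~G{\aa}rding}, {\em Lacunas for hyperbolic differential operators with constant coefficients. I}, Acta Math., 124 (1970), 109--189.

\bibitem{BCR}
{\sc J.~Bochnak, M.~Coste, and M.-F.~Roy}, {\em Real algebraic geometry}, Springer-Verlag, Berlin, 1998.

\bibitem{BMT}
{\sc R.~W.~Braun, R.~Meise, and B.~A.~Taylor}, {\em The geometry of analytic varieties satisfying the local Phragm\'en--Lindel\"of condition and a geometric characterization of the partial differential operators that are surjective on $\mathcal A(\R^4)$}, Trans. Amer. Math. Soc., 356 (2004), 1315--1383.

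\bibitem{DL1}
{\sc P.~Doma\'nski and M.~Langenbruch}, {\em Euler type partial differential operators on real analytic functions}, J. Math. Anal. Appl., 443 (2016), 652--674.

\bibitem{DL2}
{\sc P.~Doma\'nski and M.~Langenbruch}, {\em Surjectivity of Euler type differential operators on spaces of smooth functions}, Trans. Amer. Math. Soc., 372 (2019), 6017--6086.

\bibitem{FJ}
{\sc M.~D.~Fried and M.~Jarden}, {\em Field arithmetic}, third edition, Springer-Verlag, Berlin, 2008.

\bibitem{H73}
{\sc L.~H\"ormander}, {\em On the existence of real analytic solutions of partial differential equations with constant coefficients}, Invent. Math., 21 (1973), 151--182.

\bibitem{H2}
{\sc L.~H\"ormander}, {\em The analysis of linear partial differential operators. II}, Springer-Verlag, Berlin, 1983.

\bibitem{MTV}
{\sc R.~Meise, B.~A.~Taylor, and D.~Vogt}, {\em Characterization of the linear partial differential operators with constant coefficients that admit a continuous linear right inverse}, Ann. Inst. Fourier (Grenoble), 40 (1990), 619--655.

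\bibitem{NV}
{\sc L.~Neyt and J.~Vindas}, {\em Structural theorems for quasiasymptotics of ultradistributions}, Asymptot. Anal., 114 (2019), 1--18.

\bibitem{V1}
{\sc D.~Vogt}, {\em Surjectivity of Euler operators on temperate distributions}, J. Math. Anal. Appl., 466 (2018), 1393--1399; arXiv:1711.04140.

\bibitem{V2}
{\sc D.~Vogt}, {\em Euler partial differential equations and Schwartz distributions}, preprint, 2018, arXiv:1806.00763.

\end{thebibliography}

\end{document}
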